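\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vf}{\varphi}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\be}{\mathbf e}

\title{Equilibrium perturbations for the generalized exclusion process:\\ the full range of exponents and the regime of shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $d$-dimensional asymmetric generalized exclusion process, started within $N^{-\alpha}$ of a constant density and accelerated by $N^{1+\alpha}$. We prove that the perturbation follows the entropy solution of the Burgers equation at all times, for every $\alpha<1/2$ if $d=1$ and every $\alpha<1$ if $d\ge2$. The convergence holds in the sense of relative entropy. Earlier results for this process stop at the first shock and require $\alpha<1/3$ if $d=1$. In one dimension we also show that the height function stays within $t^{1/3+o(1)}$ of the Hopf--Lax formula, for any maximal number of particles per site.
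\end{abstract}

\section{Introduction}

On the Euler scale, the density of an attractive asymmetric particle system follows the entropy solution of a conservation law \cite{Rez,KL}. A finer question is how a perturbation of size $N^{-\alpha}$ of a constant density evolves over the longer time $N^{1+\alpha}$. For simple exclusion with $d\ge3$ and $\alpha=1$, Esposito, Marra and Yau \cite{EMY} obtained a viscous Burgers equation. In dimension one, Sepp\"al\"ainen \cite{Sep01} obtained the inviscid equation for Hammersley's process, for all $\alpha<1/2$ and past the shocks, and conjectured the same behavior for general systems with one conservation law. T\'oth and Valk\'o \cite{TV} confirmed this for a wide class of models when $\alpha<1/5$ and the solution is smooth, and they also predicted the range $\alpha<1/2$. Weakly asymmetric dynamics were treated by Jara, Landim and Tsunoda \cite{JLT}. For the generalized exclusion process, Xu and Zhao \cite{XZ} reached $\alpha<1/3$ when $d=1$ and $\alpha<1$ when $d\ge2$, again up to the first shock. We are not aware of a later improvement for this process.

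Here we remove the smoothness assumption in every dimension and close the gap $1/3\le\alpha<1/2$ in dimension one. In particular, the conjecture of \cite{Sep01,TV} holds for the generalized exclusion process.

\subsection{Perturbation of a conservation law}

The hydrodynamic equation is $\partial_t\vr+m\cdot\nabla J(\vr)=0$, with $J(\vr)=\vr(K-\vr)$ and a drift $m\in\R^d$. Fix $\vr_*\in(0,K)$ and put $\lambda=J'(\vr_*)$. The function $\vr_*+\ve\rho(\ve t,u-\lambda tm)$ solves this equation precisely when
\begin{equation}\label{burgers}
\partial_t\rho-m\cdot\nabla(\rho^2)=0,\qquad \rho(0,\cdot)=\rho^{\ini}.
\end{equation}
For the particle system $\ve=N^{-\alpha}$, and two restrictions appear. The perturbation must exceed the equilibrium fluctuations, which means $\alpha<d/2$. The time $N^{1+\alpha}$ must be shorter than the diffusive time, which means $\alpha<1$. We show that nothing else is needed.

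\subsection{Equilibrium perturbation}

\subsubsection{Dimension one}

The perturbation changes the height function by an amount of order $N^{1-\alpha}$ during a time $t=N^{1+\alpha}$. To reach all $\alpha<1/2$, we therefore bound the height fluctuations by $t^{1/3+o(1)}$. For $K=1$ this order is known: see Bal\'azs and Sepp\"al\"ainen \cite{BS}, the tail bounds of Landon and Sosoe \cite{LS}, and the limit theorems in \cite{QS,ACH}. Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS} deduce it for other models from a coupling property called microscopic concavity. To our knowledge, neither that property nor the bound has been established for our process when $K\ge2$.

As in \cite{Sep99,Sep01}, we write the height as a maximum of heights started from wedges. In those papers the formula is exact. Here we prove it up to a polylogarithmic error (Proposition \ref{prop:env}). This requires showing that discrepancies of low priority seldom overtake those of high priority. The idea of comparing their order with a blocking measure comes from \cite{BS,BKS}, and related overtaking bounds appear in \cite{QS,ACH}. When $K\ge2$, discrepancies that share a site forget their order, and the blocking measure is no longer preserved. The main new step is to show that this loss is compensated on average. The other input is a version of the exponential identity of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which was applied to exclusion in \cite{LS}. We pass to the torus with barriers. We then recover the entropy dissipated at shocks by time reversal, in the spirit of \cite{Var}.

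\subsubsection{Higher dimensions}

For $d\ge2$ we use measure-valued solutions \cite{DiP}, as Rezakhanlou \cite{Rez} did on the Euler scale. The difficulty is that the Kruzhkov inequalities are needed to precision $o(\ve^2)$. We obtain them by restarting the process finitely many times from a larger configuration, which adapts the argument of Crandall and Majda \cite{CM} for monotone schemes. The current is replaced using the flows of Jara and Menezes \cite{JM}, as in \cite{XZ}. The logarithmic Sobolev inequality is used in the manner of \cite{FT,Kos}.

Section \ref{sec:model} states the results, and Section \ref{sec:ent} reduces the first two theorems to one proposition. Sections \ref{sec:line} and \ref{sec:torus} treat $d=1$, and Section \ref{sec:high} treats $d\ge2$. The results we quote are collected in the appendix.

\section{The generalized exclusion process}\label{sec:model}

Fix an integer $K\ge1$ and let $\T_N^d=(\Z/N\Z)^d$. Let $e_1,\dots,e_d$ be the canonical basis and $e_{i+d}=-e_i$. Take rates $p_i\ge0$ with $p_i+p_{i+d}>0$, put $m_i=p_i-p_{i+d}$, and assume $m=(m_1,\dots,m_d)\neq0$. On $\{0,\dots,K\}^{\T_N^d}$ consider
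\[
\mathcal L_Nf(\eta)=\sum_{i=1}^{2d}\sum_xp_i\,\eta_x(K-\eta_{x+e_i})\big[f(\eta^{x,x+e_i})-f(\eta)\big],
\]
where $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$. A \emph{product measure with densities} $(\vr_x)$ is one under which the $\eta_x$ are independent binomial variables $B(K,\vr_x/K)$. The measures $\nu_\vr$ with constant density are invariant. We write $\nu_*=\nu_{\vr_*}$, $\bar\eta_x=\eta_x-\vr_*$ and $\ve=N^{-\alpha}$.

Let $\rho^\ini\in L^\infty(\T^d)$ and $L=\|\rho^\ini\|_\infty$, and let $\rho$ be the entropy solution of \eqref{burgers}. It is bounded by $L$, and $t\mapsto\rho(t)$ is continuous in $L^2(\T^d)$. Let $\rho_x(t)$ be the mean of $\rho(t,\cdot-\ve^{-1}\lambda tm)$ over the cell $x/N+[0,1/N)^d$. Let $\nu_{N,t}$ be the product measure with densities $\vr_x(t)=\vr_*+\ve\rho_x(t)$.

Let $\eta(t)$ be the process generated by $N^{1+\alpha}\mathcal L_N$, and $\mu_{N,t}$ its law. With $H(\cdot|\cdot)$ denoting relative entropy, set
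\[
H_N(t)=H(\mu_{N,t}|\nu_{N,t}),\qquad
X_t(\vf)=\frac1{\ve N^d}\sum_x\bar\eta_x(t)\,\vf\Big(\frac xN-\frac{\lambda tm}{\ve}\Big).
\]
The scalar product of $L^2(\T^d)$ is $\langle\cdot,\cdot\rangle$.

\begin{theorem}\label{thm:ent}
Let $0<\alpha<1/2$ if $d=1$, and $0<\alpha<1$ if $d\ge2$. If $H_N(0)=o(N^{d-2\alpha})$, then for every $T>0$,
\[
\sup_{0\le t\le T}H_N(t)=o(N^{d-2\alpha}).
\]
\end{theorem}

\begin{theorem}\label{thm:lln}
Under the same assumptions, for every $T>0$ and $\vf\in C(\T^d)$,
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}E\big[(X_t(\vf)-\langle\rho(t),\vf\rangle)^2\big]=0 .
\]
\end{theorem}

\begin{remark}
The paper \cite{XZ} allows a speed $N^{1+\kappa}$ with $\kappa\le\alpha$. This corresponds to our time $N^{\kappa-\alpha}t$, so it is covered by the uniformity in $t$. In particular, the condition $\kappa<1-2\alpha$ imposed there for $d=1$ can be dropped. That paper also samples $\rho$ at points rather than averaging it over cells. For continuous $\rho$ the two densities differ by $o(\ve)$, and by \eqref{A1} this affects neither the hypothesis nor the conclusion. We do not revisit the case $\kappa<1\le\alpha$ of \cite{XZ}, nor its results on oscillator chains.
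\end{remark}

\begin{remark}
Under $\nu_*$, the variance of $X_t(\vf)$ has order $N^{2\alpha-d}$. The range in Theorem \ref{thm:lln} is thus optimal for $d=1,2$. For $d\ge3$, the endpoint $\alpha=1$ is the scale at which a viscous term appears in \cite{EMY}.
\end{remark}

The third result concerns the process on $\Z$, without acceleration. Write $p=p_1$ and $q=p_2$. By reflection we assume $m=p-q>0$ whenever $d=1$. A \emph{height function} is a map $h:\Z\to\Z$ with $\eta_x=h(x)-h(x-1)\in\{0,\dots,K\}$. A jump from $x$ to $x+1$ lowers $h(x)$ by one, and the opposite jump raises it by one. For $\phi:\R\to\R$, define the Hopf--Lax solution $\Phi$ by
\[
\Lambda_\vr(t,x)=\vr x-mJ(\vr)t,\qquad W=\min_{0\le\vr\le K}\Lambda_\vr,\qquad
\Phi(t,x)=\sup_{y\in\R}\{\phi(y)+W(t,x-y)\}.
\]

\begin{theorem}\label{thm:height}
Fix $r,\delta,A>0$. There is a constant $C$ with the following property. If $\phi$ is Lipschitz with $r\le\phi'\le K-r$, and $\sup_x|h(0,x)-\phi(x)|\le E_0$, then for all $n\ge2$,
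\[
P\Big(\sup_{t\le n,\ |x|\le n^2}|h(t,x)-\Phi(t,x)|>E_0+n^{1/3+\delta}\Big)\le Cn^{-A}.
\]
\end{theorem}

\section{Relative entropy}\label{sec:ent}

We run all copies of the process with the same clocks. For each $x$, each $y=x+e_k$ and each $(i,j)\in\{1,\dots,K\}^2$, take a Poisson clock of rate $p_k$, multiplied by $N^{1+\alpha}$ for the accelerated process. When it rings, a particle moves from $x$ to $y$ if $\eta_x\ge i$ and $\eta_y<j$. This coupling has two properties.
\begin{itemize}
\item[(C1)] The order $\eta\le\eta'$ is preserved, and $\sum_x|\eta_x-\eta'_x|$ does not increase.
\item[(C2)] For $d=1$, the order $h\le h'$ is preserved.
\end{itemize}
The order in (C1) is checked at a site where $\eta$ and $\eta'$ agree. The contraction follows by running $\eta\wedge\eta'$ and $\eta\vee\eta'$. For (C2), suppose $h\le h'$ and $h(x)=h'(x)$. Then $\eta_x\ge\eta'_x$ and $\eta_{x+1}\le\eta'_{x+1}$. So a ring that lowers $h'(x)$ also lowers $h(x)$, and a ring that raises $h(x)$ also raises $h'(x)$.

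Let $\chi=J(\vr_*)/K$ and $\theta(\vr)=\log(\vr/(K-\vr))$. Let $I(\vr)$ be the relative entropy of $B(K,\vr/K)$ with respect to $B(K,\vr_*/K)$. Then $\theta'=K/J$, and $I(\vr_*+z)=z^2/(2\chi)+O(|z|^3)$. Set
\[
S(\psi)=\frac{\|\psi\|_2^2}{2\chi},\qquad \mathcal H_N(t)=\frac{H(\mu_{N,t}|\nu_*)}{\ve^2N^d}.
\]
Note that $\ve^2N^d\to\infty$. We have
\begin{equation}\label{loglik}
\log\frac{d\nu_{N,t}}{d\nu_*}=\sum_x\Big\{[\theta(\vr_x(t))-\theta(\vr_*)](\eta_x-\vr_x(t))+I(\vr_x(t))\Big\}.
\end{equation}
At $t=0$, \eqref{A1} shows that the linear part has $\mu_{N,0}$-mean $o(\ve^2N^d)$. Hence $\mathcal H_N(0)\to S(\rho^\ini)$. Since $\mathcal H_N$ is nonincreasing, \eqref{A1} also gives, for deterministic $(a_x)$ and all $t$,
\begin{equation}\label{L2}
E\Big(\frac1{\ve N^d}\sum_xa_x\bar\eta_x(t)\Big)^2\le\frac C{N^d}\sum_xa_x^2 .
\end{equation}

The next proposition is proved in Section \ref{sec:torus} for $d=1$ and in Section \ref{sec:high} for $d\ge2$.

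\begin{proposition}\label{prop:main}
Under the assumptions of Theorem \ref{thm:ent}:
\begin{itemize}
\item[(i)] $\sup_{t\le T}|EX_t(\vf)-\langle\rho(t),\vf\rangle|\to0$ for every smooth $\vf$;
\item[(ii)] $\limsup_N\mathcal H_N(t)\le S(\rho(t))$ for every $t>0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Expand \eqref{loglik} in $\ve$ and use \eqref{L2}. Uniformly in $t\le T$,
\[
\frac{H_N(t)}{\ve^2N^d}=\mathcal H_N(t)-\frac1\chi E\Big[\frac1{\ve N^d}\sum_x\rho_x(t)\bar\eta_x(t)\Big]+S(\rho(t))+o(1).
\]
The set $\{\rho(t):t\le T\}$ is compact in $L^2$, so it can be approximated by finitely many smooth functions. By (i) and \eqref{L2}, the expectation tends to $\|\rho(t)\|_2^2$ uniformly in $t$. The right side therefore equals $\mathcal H_N(t)-S(\rho(t))+o(1)$. Apply (ii) on a fine grid of times. The monotonicity of $\mathcal H_N$ and the continuity of $S(\rho(\cdot))$ finish the proof.
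\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
The $\nu_{N,t}$-mean of $X_t(\vf)$ tends to $\langle\rho(t),\vf\rangle$ uniformly in $t$. By \eqref{A1}, the mean square deviation from it under $\mu_{N,t}$ is at most $C(1+H_N(t))/(\ve^2N^d)$.
\end{proof}

\section{The height function on the line}\label{sec:line}

In this section, \emph{w.o.p.} means with probability at least $1-C_An^{-A}$ for every $A$. The constants depend only on $K,p,q,r,\delta,A$. We may intersect polynomially many such events, and we may assume that $n$ is large.

Put $v_\vr=mJ'(\vr)$. We will use the identity
\begin{equation}\label{affine}
\Lambda_{\vr+c}(t,x)=\Lambda_\vr(t,x)+c(x-v_\vr t)+mc^2t .
\end{equation}
Minimizing over $c$ gives
\begin{equation}\label{parab}
W(t,x)\ge\Lambda_\vr(t,x)-\frac{(x-v_\vr t)^2}{4mt},\qquad\text{with equality if }|x|\le mKt .
\end{equation}
The function $W(t,\cdot)$ is concave and has slope $\vr$ at $v_\vr t$. So if $\phi'$ takes values in an interval $\mathcal I\subset(0,K)$, the supremum defining $\Phi(t,x)$ is attained at a point
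\begin{equation}\label{char}
y=x-v_\vr t\quad\text{with }\vr\in\mathcal I .
\end{equation}
Moreover, $\Phi(t,\cdot)$ has slopes in $\mathcal I$, $|\partial_t\Phi|\le mK^2$, and $\phi\mapsto\Phi(t,\cdot)$ is a semigroup.

Let $w_y$ be the height process started from the wedge $w_y(0,x)=K\min(x-y,0)$. This is the lowest height function that vanishes at $y$. By (C2),
\begin{equation}\label{easy}
h(t,x)\ge h(0,y)+w_y(t,x)\qquad\text{for all }y .
\end{equation}
The following converse is proved in Subsection \ref{sub:env}.

\begin{proposition}\label{prop:env}
There is $C_0$ such that, for any initial height function, any $t\le n$ and any $x$, w.o.p.
\[
h(t,x)\le\max_{|y-x|\le C_0n}\{h(0,y)+w_y(t,x)\}+\log^4n .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:height}}

\begin{lemma}\label{lem:exp}
Let $h(0,0)=0$. Let $\eta(0)$ have the product law $\nu$ with density $\vr_l\in(0,K)$ on $x\le0$ and $\vr_r\in(0,K)$ on $x\ge1$. With $\vartheta=\theta(\vr_l)-\theta(\vr_r)$,
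\[
\log E\,e^{\vartheta h(t,x)}=\int_{\vr_r}^{\vr_l}\Lambda_\vr(t,x)\,\theta'(\vr)\,d\vr .
\]
\end{lemma}

\begin{proof}
Weighting $\nu$ by $e^{\vartheta h(0,x)}$ gives the translate of $\nu$ by $x$, multiplied by $\exp\{x\int_{\vr_r}^{\vr_l}\vr\,\theta'(\vr)d\vr\}$. By translation invariance it remains to treat $x=0$.

Let $\mathcal L^\vartheta$ be the generator in which the off-diagonal terms for the jumps $0\to1$ and $1\to0$ are multiplied by $e^{-\vartheta}$ and $e^{\vartheta}$. It is a bounded perturbation of the generator, and it generates the semigroup $f\mapsto E_\eta[e^{\vartheta(h(t,0)-h(0,0))}f(\eta(t))]$. Local functions form a core \cite[Theorem I.3.9]{Lig}.

For local $f$, change variables in each jump term of $\int\mathcal L^\vartheta f\,d\nu$. At the bond $(0,1)$, the factors $e^{\mp\vartheta}$ cancel the ratio of the fugacities. Hence every bond $(y,y+1)$ contributes $mK\int(\eta_{y+1}-\eta_y)f\,d\nu$. The sum telescopes to $mK(\vr_r-\vr_l)\int f\,d\nu$. It follows that $Ee^{\vartheta h(t,0)}=e^{mK(\vr_r-\vr_l)t}$. This is the claim, because $J\theta'=K$.
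\end{proof}

Put $\gamma=n^{-1/3}$ and $D=n^{1/3+\delta}$, where $\delta$ is small. We first show that, for $t\le n$ and any $x,y$,
\begin{equation}\label{upper}
w_y(t,x)\le W(t,x-y)+D\qquad\text{w.o.p.}
\end{equation}
Take $y=0$. If $|x|>mKt$, compare $w_0$ with the invariant height functions $0$ and $Kx$. Otherwise $x=v_{\vr_0}t$ for some $\vr_0\in[0,K]$. Choose $\vr_l=\vr_r+\gamma$, both in $(0,K)$ and within $2\gamma$ of $\vr_0$. By \eqref{affine}, $\Lambda_\vr(t,x)\le W(t,x)+4m\gamma^2t$ on $[\vr_r,\vr_l]$. Also $\vartheta\ge4\gamma/K$, and $w_0$ lies below the process of Lemma \ref{lem:exp}. The exponential Chebyshev inequality gives \eqref{upper}.

\begin{lemma}\label{lem:lower}
Let $\vr\in[r,K-r]$, $D/r^2\le t\le n$, $x\in\Z$ and $z=x-v_\vr t$. W.o.p.\ there is $y\in\Z$ such that
\[
|y-z|\le C\sqrt{Dt}\qquad\text{and}\qquad w_y(t,x)\ge\Lambda_\vr(t,x-y)-CD .
\]
\end{lemma}

\begin{proof}
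By translation assume $z\in[0,1)$. Take $h$ as in Lemma \ref{lem:exp}, with $\vr_l=\vr-\gamma$ and $\vr_r=\vr+\gamma$. Now $\vartheta\le-8\gamma/K$. By \eqref{affine}, $\Lambda_{\vr+c}(t,x)\ge\Lambda_\vr(t,x)-\gamma$ for $|c|\le\gamma$. Hence $h(t,x)\ge\Lambda_\vr(t,x)-D$ w.o.p. By Hoeffding's inequality, w.o.p.\ $h(0,y)\le\vr y+2\gamma|y|+D$ for all $|y-x|\le C_0n$. Proposition \ref{prop:env} then provides such a $y$ with
\[
w_y(t,x)\ge\Lambda_\vr(t,x-y)-2\gamma|y|-3D .
\]
Let $c=\sqrt{D/t}$, so that $4\gamma\le c\le r$. Use \eqref{upper} and $W\le\Lambda_{\vr\pm c}$, with the favorable sign in \eqref{affine}. This gives
\[
w_y(t,x)\le\Lambda_\vr(t,x-y)-c|y-z|+(m+1)D .
\]
The two displays imply $c|y-z|\le CD$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Fix $t\le n$ and $x$. Proposition \ref{prop:env} and \eqref{upper} give $h(t,x)\le\Phi(t,x)+E_0+2D$ w.o.p.

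For the lower bound, suppose that at a time $s\in[D/r^2,n]$ we have $h(s,y)\ge\Phi(s,y)-E_1$ for all $|y-x|\le Cs$. By \eqref{char},
\[
\Phi(2s,x)=\phi(y_*)+\Lambda_\vr(2s,x-y_*),\qquad y_*=x-2v_\vr s,
\]
for some $\vr\in[r,K-r]$. Put $z=x-v_\vr s$. By \eqref{parab}, for every $y$,
\[
\Phi(s,y)\ge\phi(y_*)+\Lambda_\vr(s,y-y_*)-\frac{(y-z)^2}{4ms}.
\]
Apply \eqref{easy} and Lemma \ref{lem:lower} to the wedges started at time $s$. Since $\Lambda_\vr$ is linear, we get $h(2s,x)\ge\Phi(2s,x)-E_1-CD$ w.o.p.

We iterate this step along the times $2^{-k}t$, starting from the largest one below $2D/r^2$. At that time, a Poisson bound on the number of rings gives $h\ge\Phi-E_0-CD$ w.o.p.\ at each site. Only $O(n)$ sites are involved at each of the $O(\log n)$ steps. Hence $h(t,x)\ge\Phi(t,x)-E_0-CD\log n$ w.o.p.

Finally, take a union bound over integer $t\le n$ and $|x|\le n^2$. W.o.p.\ none of these bonds rings more than $D$ times in a unit time interval. Since $\delta$ is arbitrary, the theorem follows.
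\end{proof}

\subsection{Proof of Proposition \ref{prop:env}}\label{sub:env}

Take $x=0$ and $n'=\lfloor C_0n\rfloor$. We freeze the heights at $\pm n'$ and work on the segment $[-n',n']$. This can change a height at $(t,0)$ only if a chronological chain of rings crosses from $\pm n'$ to $0$ by time $n$. For large $C_0$ this has probability at most $Ce^{-n}$. Put $M=\lceil\log^2n\rceil$.

\begin{lemma}\label{lem:max}
On the segment, suppose that at time $0$ the function $h^2-h^1$ is nondecreasing and $h=h^1\vee h^2$. For each $t\le n$ and each $x_0$, w.o.p.
\[
h(t,x_0)\le h^1(t,x_0)\vee h^2(t,x_0)+CM .
\]
\end{lemma}

The proposition follows from this lemma. For an interval $Y=[y_1,y_2]$, let $h^Y$ start from $\max_{y\in Y}\{h(0,y)+w_y(0,\cdot)\}$. Its initial configuration equals $K$ on the sites $\le y_1$, equals $\eta(0)$ on $(y_1,y_2]$, and vanishes on the sites $>y_2$. If $Y'$ begins at $y_2+1$, then initially $h^{Y'}-h^Y$ is nondecreasing and $h^{Y\cup Y'}=h^Y\vee h^{Y'}$. Bisect $[-n',n']$ repeatedly down to single points, and apply the lemma at each of the $O(n)$ bisections. The depth is $O(\log n)$, so the total error is $O(M\log n)$.

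To prove Lemma \ref{lem:max}, we call the clocks \emph{marks}. A mark $a$ at the bond $x=(x,x+1)$ consists of a direction, a slot $i$ at $x$ and a slot $j$ at $x+1$. Its rate $c_a$ is $p$ or $q$. Call $\be=(h^1,h^2)$ the \emph{environment}, and write $a\be$ for the result of a ring of $a$. The next lemma compares the flux into a set of environments with the probability of that set.

\begin{lemma}\label{lem:insert}
For $s\ge1$, any bond $x$ and any function $0\le O\le1$ of the environment,
\[
\sum_{a\text{ at }x}c_a\,E\,O(a\be(s))\le M\,E\,O(\be(s))+Ce^{-cM}.
\]
\end{lemma}

\begin{proof}
On each side of $x$, find the nearest bond that does not ring during $(s-1,s]$. The frozen ends count as such bonds. Let $Y\ni x$ be the set of bonds strictly between them. Let $\mathsf w$ be the chronological list of the marks that ring in $Y$ during $(s-1,s]$.

Condition on $Y$ and on all other rings. Then $\be(s)$ is a function of $\mathsf w$. The rings inside and outside $Y$ during $(s-1,s]$ commute, so appending a mark $a$ at $x$ to $\mathsf w$ turns $\be(s)$ into $a\be(s)$. The conditional law of $\mathsf w$ is carried by the lists that use every bond of $Y\setminus\{x\}$. It gives the list $a_1\cdots a_k$ a weight proportional to $c_{a_1}\cdots c_{a_k}/k!$. Therefore
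\[
c_aP(\mathsf w)=(|\mathsf w|+1)P(\mathsf wa).
\]
The map $(\mathsf w,a)\mapsto\mathsf wa$ is injective, so the lists with $|\mathsf w|<M$ contribute at most $M\,E\,O(\be(s))$. Finally, $|\mathsf w|$ has an exponential tail, because the bonds ring independently and each is silent with probability $e^{-K^2(p+q)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
\emph{Step 1: colors.} W.o.p.\ no bond rings more than $M$ times during $[0,1]$. This settles the case $t\le1$, and it gives $h\le h^1\vee h^2+2M$ at time $1$. By (C2), we may restart $h$ from $h^1\vee h^2$ at time $1$.

Put $\Delta=h^2-h^1$ and $g=h-h^1$. The values $k_\pm=\Delta(\pm n')$ are constant in time. We assume $k_-<0<k_+$, since otherwise $h$ equals $h^1$ or $h^2$. By (C1), $\eta^1\le\eta\le\eta^2$.

Call slot $i$ at $x$ \emph{full} if $i\le\eta^1_x$, \emph{red} if $\eta^1_x<i\le\eta_x$, \emph{blue} if $\eta_x<i\le\eta^2_x$, and \emph{empty} otherwise. Red and blue slots are \emph{discrepancies}. The increments of $\Delta$ count discrepancies, and those of $g$ count red ones. Order the types as full $>$ red $>$ blue $>$ empty. A ring exchanges the contents of its two slots if the departure slot has the higher type, after which each site is sorted again. The pair $(\be,g)$ is a finite Markov chain, $\be$ is itself Markov, and $g=\Delta^+$ at time $1$. We must bound $g-\Delta^+$.

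\emph{Step 2: a blocking measure.} Consider the paths $G:\{k_-,\dots,k_+\}\to\Z$ with increments in $\{0,1\}$, $G(k_-)=0$ and $G(k_+)=k_+$. The lowest one is $k\mapsto k^+$. For a small $\beta>0$, to be chosen later, let
\[
\pi(G)\propto e^{-\beta\mathcal A(G)},\qquad\mathcal A(G)=\sum_k(G(k)-k^+).
\]
Let $\Pi_\be$ be the law of $G\circ\Delta$ under $\pi$. The function $G(k)-k^+$ is $1$-Lipschitz and vanishes at both ends, so a value $\ge y$ forces $\mathcal A\ge y^2$. The paths of area $\mathcal A$ inject into the partitions of the integer $\mathcal A$. Hence
\begin{equation}\label{block}
\pi\Big(\max_k(G(k)-k^+)\ge y\Big)\le e^{-\beta y^2/2}\prod_{j\ge1}\frac1{1-e^{-\beta j/2}}\le\exp\Big\{-\frac{\beta y^2}2+\frac{\pi^2}{3\beta}\Big\}.
\end{equation}

For $1\le s\le t$, define
\[
F_s(\be,g)=P\big(g(t,x_0)-\Delta(t,x_0)^+\ge y\ \big|\ \be(s)=\be,\ g(s)=g\big),\qquad
\Psi(s)=E\big[\Pi_{\be(s)}F_s(\be(s),\cdot)\big].
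\]
By (C2), $F_s$ is nondecreasing in $g$. Since $\Pi_\be$ is carried by $\{g\ge\Delta^+\}$, the probability we want to bound is at most $\Psi(1)$. On the other hand, $\Psi(t)$ is bounded by \eqref{block}.

Let $T_ag$ be the result of a ring of $a$ in the environment $\be$. The backward equation for $F_s$ and the forward equation for $\be(s)$ give
\begin{equation}\label{duhamel}
-\Psi'(s)=E\sum_ac_a\Big\{\int F_s(a\be,T_ag)\,\Pi_\be(dg)-\int F_s(a\be,g)\,\Pi_{a\be}(dg)\Big\}\Big|_{\be=\be(s)} .
\end{equation}

\emph{Step 3: the contribution of one bond.} Fix $x$ and condition on $\{g(x'):x'\ne x\}$. These variables have the same law under $\Pi_\be$ and $\Pi_{a\be}$ for every mark $a$ at $x$.

Let $n_1,n_2\le K$ be the numbers of discrepancies at $x$ and $x+1$. Let $k_0=g(x+1)-g(x-1)$ be the number of red ones among them. Under $\pi$, the conditional law of the $n_1+n_2$ colors has density $1+O(\beta)$ with respect to the uniform arrangement. So the number $k$ of red discrepancies at $x$ has law $(1+O(\beta))\varkappa(k)$, where
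\[
\varkappa(k)\propto\binom{n_1}k\binom{n_2}{k_0-k}.
\]
Let $O_{s,x}(\be)\in[0,1]$ be the $\Pi_\be$-mean of the oscillation of $F_s(\be,\cdot)$ as $k$ ranges over the support of $\varkappa$. There are three kinds of marks at $x$.

If neither slot is a discrepancy, then $\Delta$ and $g$ do not change. The contribution to \eqref{duhamel} is zero.

Suppose exactly one slot is a discrepancy. Group the marks that differ only in the choice of that slot among the discrepancies of its site. Either the group does nothing, or all its marks have the same $a\be$ and together they move a uniformly chosen discrepancy to the other site. Such a move maps the law $\varkappa$ for $\be$ exactly to the law $\varkappa$ for $a\be$. The two conditional laws compared in \eqref{duhamel} therefore differ by $O(\beta)$ in total variation, and both are carried by the support of the latter. These marks contribute at most $C_1\beta\sum_{a\text{ at }x}c_aO_{s,x}(a\be)$.

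If both slots are discrepancies, then $a\be=\be$. These marks send $k$ to $k-1$ at rate $pk(n_2-k_0+k)$, and to $k+1$ at rate $q(n_1-k)(k_0-k)$. For consecutive $k,k+1$ in the support,
\[
u_k:=\varkappa(k)(n_1-k)(k_0-k)=\varkappa(k+1)(k+1)(n_2-k_0+k+1)
\]
is bounded below by a positive constant depending only on $K$. Write $f(k)$ for $F_s$ as a function of $k$. The conditional contribution is
\[
\sum_k\big(f(k+1)-f(k)\big)\,u_k\,\big(q-p+O(\beta)\big).
\]
Since $f$ is nondecreasing and $p>q$, these marks contribute at most $-c_1O_{s,x}(\be)$ when $\beta$ is small. The constants $c_1,C_1>0$ depend only on $K,p,q$.

\emph{Step 4: conclusion.} Take $\beta=c_1/(C_1M)$. By Step 3 and Lemma \ref{lem:insert},
\[
-\Psi'(s)\le\sum_x\Big\{C_1\beta\sum_{a\text{ at }x}c_aE\,O_{s,x}(a\be(s))-c_1E\,O_{s,x}(\be(s))\Big\}\le Cne^{-cM}.
\]
Take $y=CM$ with $C$ so large that \eqref{block} is at most $e^{-M}$. Then $\Psi(1)\le e^{-M}+Cn^2e^{-cM}$, which proves the lemma.
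\end{proof}

\section{Relative entropy in dimension one}\label{sec:torus}

Let $d=1$ and $\alpha<1/2$. We lift the process on $\T_N$ to a height function $h(s,x)$ on $\Z$, driven by the periodic extension of the clocks. Here $s=tN/\ve$ is the unaccelerated time. The process winds around the torus many times, so Theorem \ref{thm:height} does not apply directly.

\begin{lemma}\label{lem:torus}
Fix $L',T,\delta>0$. Suppose that $|\phi'-\vr_*|\le L'\ve$, that $\phi(y+N)-\phi(y)$ equals the number of particles for all $y\in\R$, and that $\|h(0,\cdot)-\phi\|_\infty\le E_0$. With probability tending to one, uniformly in these data,
\[
\sup_{s\le TN/\ve}\|h(s,\cdot)-\Phi(s,\cdot)\|_\infty\le E_0+N^{(1+\alpha)/3+\delta}.
\]
\end{lemma}

\begin{proof}
The function $h-\Phi$ is $N$-periodic. By the Markov and semigroup properties, it suffices to treat $s\le\tau:=N/(64m(L'+1)\ve)$ and iterate a bounded number of times. Put $D=\tau^{1/3+\delta'}+3$ with $\delta'$ small. Then $D=o(\ve N)$, because $(1+\alpha)/3<1-\alpha$.

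For each $x_0\in\{0,\dots,N-1\}$, consider the moving window $\{|x-x_0-\lambda ms|\le N/4\}$. Define clocks on $\Z$ by using those of $h$ inside the window and independent ones outside. They have the law of the clocks on the line, since the window is shorter than $N$. Use them to run $h^+$ from $\lfloor\phi^+\rfloor+\lceil E_0\rceil+1$ and $h^-$ from $\lfloor\phi^-\rfloor-\lceil E_0\rceil$, where
\[
\phi^\pm(y)=\phi(y)\pm\ve\,(|y-x_0|-N/16)^+ .
\]
Let $\Phi^\pm$ be the Hopf--Lax solutions for $\phi^\pm$. By Theorem \ref{thm:height}, with probability tending to one,
\begin{equation}\label{good}
|h^\pm-(\Phi^\pm\pm E_0)|\le D\quad\text{in every window, for all }s\le\tau .
\end{equation}
By \eqref{char}, the maximizers for $\Phi(s,x)$ and $\Phi^\pm(s,x)$ can be taken within $N/32$ of $x-\lambda ms$. Hence $\Phi^\pm=\Phi$ within distance $1$ of the center of the window. Also $\pm(\Phi^\pm-\Phi)\ge\ve N/8$ within distance $3$ of its ends.

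Assume \eqref{good}, and let $s^*$ be the first time at which $\|h-\Phi\|_\infty\ge E_0+\ve N/16$. For $s\le s^*\wedge\tau$ we have $\|h-\Phi\|_\infty\le E_0+\ve N/16+1$. Thus $h^-\le h\le h^+$ near the ends of each window. The same order holds at time $0$, and by (C2) no ring inside a window can break it. So it holds throughout each window up to time $s^*\wedge\tau$.

Modulo $N$, every site is within distance $1$ of the center of some window. Therefore $\|h-\Phi\|_\infty\le E_0+D$ up to and including time $s^*\wedge\tau$. This forces $s^*>\tau$.
\end{proof}

For $a\in\R^{\T_N}$, let $\|a\|_*=\max_Y|\sum_{x\in Y}a_x|$, where $Y$ ranges over the arcs of $\T_N$ and $\T_N$ itself.

\begin{proof}[Proof of Proposition \ref{prop:main} for $d=1$]
We first show that
\begin{equation}\label{sup}
\frac1{\ve N}\sup_{t\le T}\|\eta(t)-\vr(t)\|_*\to0\quad\text{in probability}.
\end{equation}
At $t=0$ this follows from the coupling \eqref{A3} with $\nu_{N,0}$ and Kolmogorov's inequality.

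Condition on $\eta(0)$ and set $h(0,0)=0$. Let $U_0(u)=\int_0^u\rho^\ini$ and $\phi(y)=\vr_*y+\ve NU_0(y/N)+c\ve y$. We choose $c$ so that $\phi(N)$ is the number of particles. Then $c\to0$ and $\|h(0,\cdot)-\phi\|_\infty=o(\ve N)$ in probability. By \eqref{parab} and \eqref{char},
\[
\Phi(s,x)=\Lambda_{\vr_*}(s,x)+\ve N\,U^c\Big(\frac{\ve s}N,\frac{x-\lambda ms}N\Big),\qquad
U^c(t,u)=\max_{u'}\Big\{U_0(u')+cu'-\frac{(u-u')^2}{4mt}\Big\}.
\]
As $c\to0$, $U^c\to U^0$ locally uniformly. By the Lax--Oleinik formula, $\partial_uU^0=\rho$ \cite[Section 3.4]{Evans}. Every arc has a lift within distance $N$ of $\lambda ms$. So Lemma \ref{lem:torus} gives \eqref{sup}.

Summation by parts and \eqref{sup} show that $X_t(\vf)\to\langle\rho(t),\vf\rangle$ in probability, uniformly in $t\le T$. Together with \eqref{L2}, this proves (i).

For (ii), we first note that any two coupled copies satisfy
\begin{equation}\label{contr}
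\|\eta(t)-\eta'(t)\|_*\le3\|\eta(0)-\eta'(0)\|_* .
\end{equation}
If the particle numbers agree, the norm is the oscillation of $h-h'$, which does not increase by (C2). In general, add or remove at most $\|\eta(0)-\eta'(0)\|_*$ particles to make the numbers agree, and use (C1). The bound \eqref{contr} also holds for the time-reversed process, in which $p$ and $q$ are exchanged. Denote its law by $P^*$.

Let $A_t(\delta)=\{\eta:\|\eta-\vr(t)\|_*\le\delta\ve N\}$. For $\eta,\eta'\in A_t(\delta)$, \eqref{contr} gives
\[
P^*_\eta\big(\eta(t)\in A_0(\delta)\big)\le P^*_{\eta'}\big(\eta(t)\in A_0(7\delta)\big).
\]
Integrate over $\eta'\in A_t(\delta)$ against $\nu_*$, which is invariant for $P^*$. We obtain
\begin{equation}\label{reverse}
\sup_{\eta\in A_t(\delta)}P^*_\eta\big(\eta(t)\in A_0(\delta)\big)\le\frac{\nu_*(A_0(7\delta))}{\nu_*(A_t(\delta))}.
\end{equation}

We estimate the two measures on the right. Since $\nu_{N,t}(A_t(\delta))\to1$, \eqref{A2} gives
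\[
\log\nu_*(A_t(\delta))\ge-\ve^2N\big[S(\rho(t))+o(1)\big].
\]
For smooth $\vf$, we have $X_0(\vf)\ge\langle\rho^\ini,\vf\rangle-C_\vf\delta-o(1)$ on $A_0(7\delta)$. The $\nu_*$-mean of $\exp\{\ve^2NX_0(\vf)/\chi\}$ is $\exp\{\ve^2N[S(\vf)+o(1)]\}$. Hence
\[
\log\nu_*(A_0(7\delta))\le-\ve^2N\big[S(\rho^\ini)-S(\rho^\ini-\vf)-C_\vf\delta+o(1)\big].
\]

The law of $(\eta(0),\eta(t))$ has relative entropy $H(\mu_{N,0}|\nu_*)$ with respect to its stationary version. Decompose this entropy by conditioning on $\eta(t)$. In the stationary version, the conditional law of $\eta(0)$ is given by $P^*$. By \eqref{A2} and \eqref{reverse},
\[
H(\mu_{N,0}|\nu_*)\ge H(\mu_{N,t}|\nu_*)+P\big(\eta(0)\in A_0(\delta),\,\eta(t)\in A_t(\delta)\big)\log\frac{\nu_*(A_t(\delta))}{\nu_*(A_0(7\delta))}-\log2 .
\]
The probability tends to one by \eqref{sup}, and $\mathcal H_N(0)\to S(\rho^\ini)$. Therefore
\[
\limsup_N\mathcal H_N(t)\le S(\rho(t))+S(\rho^\ini-\vf)+C_\vf\delta .
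\]
Let $\delta\to0$, and then let $\vf\to\rho^\ini$ in $L^2$.
\end{proof}

\section{Relative entropy in higher dimensions}\label{sec:high}

Let $d\ge2$ and $\alpha<1$. Fix exponents $\alpha<a_1<a_2<(1+\alpha)/2$, and put $\ell_1=\lfloor N^{a_1}\rfloor$ and $\ell=\lfloor N^{a_2}\rfloor$. Then
\begin{equation}\label{scales}
\ell_1\ll\ell\ll N,\qquad\ve^2\ell_1^d\gg\log N,\qquad\ve\ell^2\log N\ll N .
\end{equation}
Partition $\T_N^d$ into boxes $B$ with sides between $\ell$ and $2\ell$. Let $\zeta^B$ be the average of a configuration $\zeta$ over $B$. For a copy $\zeta(t)$ of the accelerated process, define
\[
R[\zeta](t,u)=\ve^{-1}(\zeta^B(t)-\vr_*)\qquad\text{if }\lfloor N(u+\ve^{-1}\lambda tm)\rfloor\in B .
\]
Any family indexed by the boxes is identified with a step function on $\T^d$ in the same way.

We call $\zeta$ \emph{admissible} if it starts, at some time $s\in[0,T]$, from a product measure with densities in $[\vr_*-L\ve,\vr_*+L\ve]$. Error terms below are uniform over admissible processes. They therefore remain valid for mixtures of such processes.

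By (C1), an admissible process lies between stationary processes $\xi^\pm$ of densities $\vr_*\pm L\ve$. Splitting a deterministic family $(a_x)$ into positive and negative parts, we get
\begin{equation}\label{mom}
\Big\|\sum_xa_x\bar\zeta_x(t)\Big\|_{L^4(P)}\le C\ve\sum_x|a_x|+C\Big(\sum_xa_x^2\Big)^{1/2},\qquad
\sup_{t,u}E\big[(|R[\zeta](t,u)|-L)_+^4\big]\to0 .
\end{equation}
Also $|E\bar\zeta_x(t)|\le L\ve$.

Now consider any copy whose initial entropy with respect to $\nu_*$ is $O(\ve^2N^d)$. This includes $\eta$ and all admissible processes. Let $f_t$ be its density with respect to $\nu_*$. Let $\mathcal C(t)$ be the mean relative entropy of its law with respect to $\nu_*$, when both are conditioned on all the box averages. By \eqref{A4}, \eqref{A5} and \eqref{scales},
\begin{equation}\label{dir}
\int\mathcal D(f_t)\,dt\le C\ve^3N^{d-1},\qquad\int\mathcal C(t)\,dt\le C\ell^2\log N\cdot\ve^3N^{d-1}=o(\ve^2N^d).
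\end{equation}
A binomial variable with an integer mean has its mode at the mean. So the product measure with densities $\zeta^B$ gives these same box averages a probability at least
\begin{equation}\label{mode}
\prod_B(K|B|+1)^{-1}=e^{-o(\ve^2N^d)} .
\end{equation}

\subsection{Local equilibrium and the weak formulation}

\begin{lemma}\label{lem:loc}
For admissible $\zeta$ there is a function $\omega(t)>0$, with $\int_s^T\omega\,dt=o(1)$, such that the following holds. For each $t$, one can couple $\zeta(t)$ with a random family $\sigma=(\sigma_B)$ in $[-L,L]$ and a configuration $\tilde\zeta$. Given $\sigma$, the law of $\tilde\zeta$ is the product measure with densities $\vr_*+\ve\sigma_B$. Moreover,
\[
\frac1{\ve N^d}E\sum_x|\zeta_x(t)-\tilde\zeta_x|+E\|R[\zeta](t)-\sigma\|_1\le\omega(t).
\]
\end{lemma}

\begin{proof}
Condition on the box averages of $\zeta(t)$. By \eqref{mode}, the conditional law has mean relative entropy at most $\mathcal C(t)+o(\ve^2N^d)$ with respect to the product measure with densities $\zeta^B(t)$. Couple the two by \eqref{A3}. Let $\sigma$ be the truncation of $R[\zeta](t)$ to $[-L,L]$, and adjust the densities by a monotone coupling. By \eqref{mom}, the adjustment changes $o(\ve N^d)$ particles on average. We may thus take $\omega(t)=C(\mathcal C(t)/(\ve^2N^d))^{1/2}+o(1)$, and \eqref{dir} applies.
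\end{proof}

For a smooth function $\vf(t,u)$, write
\[
\mathcal W_t(V)=\langle V,\partial_t\vf(t)\rangle-\langle V^2,m\cdot\nabla\vf(t)\rangle .
\]

\begin{lemma}\label{lem:weak}
Let $\zeta$ be admissible with starting time $s$, and let $R=R[\zeta]$. Uniformly in $s\le t\le T$,
\[
E\langle R(t),\vf(t)\rangle-E\langle R(s),\vf(s)\rangle=\int_s^tE\,\mathcal W_{t'}(R(t'))\,dt'+o(1).
\]
\end{lemma}

\begin{proof}
The current across $(x,x+e_i)$ equals
\[
\text{const}+\lambda m_i\bar\zeta_x-(Kp_{i+d}+m_i\vr_*)(\zeta_{x+e_i}-\zeta_x)-m_i\bar\zeta_x\bar\zeta_{x+e_i}.
\]
Put $\vf_x=\vf(t,x/N-\ve^{-1}\lambda tm)$ and $G^i_x=N(\vf_{x+e_i}-\vf_x)$. The term $\lambda m_i\bar\zeta_x$ cancels the motion of the frame. Summing by parts and using $|E\bar\zeta_x|\le L\ve$, we get
\[
\frac d{dt}\,\frac{E\sum_x\bar\zeta_x\vf_x}{\ve N^d}
=\frac{E\sum_x\bar\zeta_x(\partial_t\vf)_x}{\ve N^d}-\sum_{i=1}^dm_i\frac{E\sum_xG^i_x\bar\zeta_x\bar\zeta_{x+e_i}}{\ve^2N^d}+O\Big(\frac1{\ve N}\Big).
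\]
In the two linear expressions, passing to box averages costs $O(\ell/N)$. It remains to treat the quadratic term for a fixed $i$.

Let $\mathfrak p$, $\mathfrak q$ and $\psi$ be as in \eqref{A6}. Then
\[
\sum_xG^i_x\bar\zeta_x\Big(\bar\zeta_{x+e_i}-\sum_z\mathfrak q(z)\bar\zeta_{x+e_i+z}\Big)=\sum_{y,j}b_{y,j}\,(\zeta_y-\zeta_{y+e_j}),\qquad
b_{y,j}=\sum_z\psi(z,j)\,G^i_{y-e_i-z}\,\bar\zeta_{y-e_i-z}.
\]
The function $b_{y,j}$ does not depend on $\zeta_y$ or $\zeta_{y'}$, where $y'=y+e_j$. A change of variables gives
\[
\int b_{y,j}(\zeta_y-\zeta_{y'})f_t\,d\nu_*=\frac1K\int b_{y,j}\,\zeta_y(K-\zeta_{y'})\big[f_t(\zeta)-f_t(\zeta^{y,y'})\big]d\nu_* .
\]
By the Cauchy--Schwarz inequality, the sum of these terms is at most $C(\mathcal D(f_t)\sum_{y,j}Eb_{y,j}^2)^{1/2}$ in absolute value. By \eqref{mom} and \eqref{A6}, $Eb_{y,j}^2\le C(\ve^2\ell_1^2+\log N)$. Divide by $\ve^2N^d$, integrate in time and use \eqref{dir}. The resulting error is at most
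\[
C\Big(\frac{\ve^2\ell_1^2+\log N}{\ve N}\Big)^{1/2}=o(1).
\]

Since $\mathfrak q=\mathfrak p*\mathfrak p$, the remaining expression is
\[
\sum_x\Big(\sum_y\mathfrak p(y)G^i_{x-y}\bar\zeta_{x-y}\Big)\Big(\sum_z\mathfrak p(z)\bar\zeta_{x+e_i+z}\Big).
\]
By \eqref{mom}, both factors are $O(\ve)$ in $L^4(P)$. Replacing $G^i_{x-y}$ by $G_x^i$ changes the first factor by $o(\ve)$ in $L^4(P)$.

Except for a fraction $O(\ell_1/\ell)$ of the sites $x$, both averaging windows lie in the box $B$ that contains $x$. For the configuration $\tilde\zeta$ of Lemma \ref{lem:loc}, the two window averages are then within $C\ell_1^{-d/2}=o(\ve)$ of $\ve\sigma_B$ in $L^1(P)$. So for $\zeta$ they are within $o(\ve)$ of $\zeta^B-\vr_*$ in $L^1$, after averaging over $x$ and time. Interpolation with the $L^4$ bound gives the same in $L^2$. We may therefore replace the product by $G_x^i(\zeta^B-\vr_*)^2$, which yields the term $\langle R^2,\partial_i\vf\rangle$.
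\end{proof}

\subsection{The entropy inequalities}

Let $\eta'$ be the process started from $\nu_{N,0}$, and put $R'=R[\eta']$. Since $\ell\ll N$ and $\ve^2\ell^d\to\infty$, we have $E\|R'(0)-\rho^\ini\|_1\to0$.

\begin{lemma}\label{lem:kruz}
Let $|c|\le L$ and $V=R'\vee c$. For every nonnegative $\vf\in C_c^\infty([0,T)\times\T^d)$,
\[
\liminf_N\Big\{E\langle V(0),\vf(0)\rangle+\int_0^TE\,\mathcal W_t(V(t))\,dt\Big\}\ge0 .
\]
\end{lemma}

\begin{proof}
Take $\omega$ from Lemma \ref{lem:loc} for $\eta'$. Call a time $s>0$ \emph{good} if $\omega(s)\le(\int_0^T\omega)^{1/2}$. The other times have total measure $o(1)$. We also call $s=0$ good. At that time a coupling as in Lemma \ref{lem:loc} exists with error $o(1)$: take for $\sigma$ the box means of $\rho^\ini$ and couple monotonically.

Let $s$ be good, with the corresponding pair $(\sigma,\tilde\eta)$. Given $\sigma$, construct $\zeta\ge\tilde\eta$ with the product law of densities $\vr_*+\ve(\sigma_B\vee c)$. Then construct $\xi\le\zeta$ with law $\nu_{\vr_*+\ve c}$. Run $\tilde\eta,\zeta,\xi$ from time $s$ with the clocks of $\eta'$, and put $R^s=R[\zeta]$.

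By (C1), $\zeta\ge\tilde\eta\vee\xi$ at all later times, and $\tilde\eta$ stays within $o(\ve N^d)$ of $\eta'$ in mean $\ell^1$ distance. The process $\xi$ is stationary. Hence, uniformly in $t\ge s$,
\begin{equation}\label{dom}
E\|(V(t)-R^s(t))^+\|_1=o(1),\qquad E\|V(s)-R^s(s)\|_1=o(1).
\end{equation}
Put $\mathsf m(t)=E\langle V(t),1\rangle$. Since $\zeta$ conserves mass, \eqref{dom} gives
\begin{equation}\label{defect}
E\|R^s(t)-V(t)\|_1=\mathsf m(s)-\mathsf m(t)+o(1)\qquad(s\text{ good},\ t\ge s).
\end{equation}
In particular, $\mathsf m(t)\le\mathsf m(s)+o(1)$.

Fix $k$. Choose $0=s_0<\dots<s_k=T$ with gaps at most $2T/k$ and with $s_0,\dots,s_{k-1}$ good. Put $\delta_j=\mathsf m(s_j)-\mathsf m(s_{j+1})$. Then $\delta_j\ge-o(1)$ and $\sum_j\delta_j\le2L+o(1)$. For good $t\in[s_j,s_{j+1}]$ we have $\mathsf m(s_{j+1})\le\mathsf m(t)+o(1)$. So \eqref{defect} gives $E\|R^{s_j}(t)-V(t)\|_1\le\delta_j+o(1)$. By \eqref{mom},
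\[
\int_{s_j}^{s_{j+1}}E\big|\mathcal W_t(R^{s_j}(t))-\mathcal W_t(V(t))\big|\,dt\le\frac Ck\,\delta_j+o(1).
\]
The process $\zeta$ is a mixture of admissible processes. Apply Lemma \ref{lem:weak} to it, and use \eqref{dom} and $\vf\ge0$ at the two endpoints. We get
\[
E\langle V(s_{j+1}),\vf(s_{j+1})\rangle-E\langle V(s_j),\vf(s_j)\rangle\le\int_{s_j}^{s_{j+1}}E\,\mathcal W_t(V(t))\,dt+\frac Ck\,\delta_j+o(1).
\]
Sum over $j$, let $N\to\infty$, and then let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $d\ge2$]
By \eqref{mom}, every subsequence has a further subsequence along which the measures $dt\,du\,P(R'(t,u)\in dz)$ converge, for all $T$ and together with their second moments. The limit has the form $dt\,du\,\pi_{t,u}(dz)$, with $\pi_{t,u}$ carried by $[-L,L]$. We have
\[
|z-c|=2(z\vee c)-z-c,\qquad|z-c|(z+c)=2(z\vee c)^2-z^2-c^2 .
\]
So Lemmas \ref{lem:weak} and \ref{lem:kruz} give \eqref{A7} for $|c|\le L$. For $|c|>L$, Lemma \ref{lem:weak} alone gives it. Thus $\pi_{t,u}=\delta_{\rho(t,u)}$, and
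\begin{equation}\label{strong}
\int_0^TE\|R'(t)-\rho(t)\|_2^2\,dt\to0 .
\end{equation}
Lemma \ref{lem:weak}, with $\vf$ independent of time, now gives (i) for $\eta'$, because $\rho$ is a weak solution. By \eqref{A3} and (C1), we can couple $\eta$ and $\eta'$ so that $\sup_tE\sum_x|\eta_x(t)-\eta'_x(t)|=o(\ve N^d)$. This proves (i) for $\eta$. It also shows that $R=R[\eta]$ converges to $\rho$ in $L^1(dt\,du\,dP)$.

To prove (ii) we need convergence in $L^2$. Let
\[
Y(\eta)=\sum_B|B|\,\big(|\eta^B-\vr_*|-L\ve\big)_+^2 .
\]
Since $\xi^-\le\eta'\le\xi^+$, we have $Y(\eta'(t))\le\sum_\pm\sum_B|B|(\xi^{\pm,B}(t)-\vr_*\mp L\ve)^2$. By the Cauchy--Schwarz and Hoeffding inequalities, $\log Ee^{c_0Y(\eta'(t))}\le C(N/\ell)^d$ for a small constant $c_0$. The law of $\eta(t)$ has relative entropy at most $H_N(0)$ with respect to that of $\eta'(t)$. The entropy inequality therefore gives $\sup_tEY(\eta(t))=o(\ve^2N^d)$. Hence $R^2$ is uniformly integrable, and \eqref{strong} holds for $R$.

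By \eqref{mode}, the $\nu_*$-probability of given box averages $(\eta^B)$ is at least $\exp\{-\sum_B|B|I(\eta^B)-o(\ve^2N^d)\}$. The chain rule for entropy then gives
\[
H(\mu_{N,s}|\nu_*)\le\mathcal C(s)+E\sum_B|B|\,I(\eta^B(s))+o(\ve^2N^d).
\]
The function $\ve^{-2}I(\vr_*+\ve z)$ is at most $Cz^2$ and tends to $z^2/(2\chi)$ locally uniformly. Average over $s\in[t-\delta,t]$, and use \eqref{dir}, \eqref{strong} for $R$, and the monotonicity of $\mathcal H_N$. We obtain
\[
\limsup_N\mathcal H_N(t)\le\frac1\delta\int_{t-\delta}^tS(\rho(s))\,ds .
\]
Letting $\delta\to0$ proves (ii).
\end{proof}

\appendix
\section{General tools}

\subsection{Entropy inequalities}

Let $\nu$ be a product measure on $\{0,\dots,K\}^{\T_N^d}$, and let $\mu$ be any probability measure. The entropy inequality \cite[Appendix 1]{KL} and Hoeffding's lemma give
\begin{equation}\label{A1}
E_\mu\Big(\sum_xa_x(\eta_x-E_\nu\eta_x)\Big)^2\le C_K\big(1+H(\mu|\nu)\big)\sum_xa_x^2 .
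\end{equation}
For any two probability measures and any event $A$,
\begin{equation}\label{A2}
H(\mu|\nu)\ge\mu(A)\log\frac1{\nu(A)}-\log2 .
\end{equation}
For product $\nu$, Marton's inequality \cite{Mar} provides a coupling of $\eta\sim\mu$ and $\eta'\sim\nu$ with
\begin{equation}\label{A3}
E\sum_x|\eta_x-\eta'_x|\le K\big(N^dH(\mu|\nu)/2\big)^{1/2}.
\end{equation}
Define the Dirichlet form
\[
\mathcal D(f)=\sum_{|x-y|=1}\int\eta_x(K-\eta_y)\big(\sqrt{f(\eta^{x,y})}-\sqrt{f(\eta)}\big)^2d\nu_* .
\]
The terms $(x,y)$ and $(y,x)$ are equal, and $p_i+p_{i+d}>0$. The standard bound on entropy production \cite[Appendix 1]{KL} therefore reads, for the accelerated process with density $f_t$,
\begin{equation}\label{A4}
\frac d{dt}H(f_t\nu_*|\nu_*)\le-c\,\frac N\ve\,\mathcal D(f_t).
\end{equation}

\subsection{Logarithmic Sobolev inequality}

For a uniformly chosen $k$-element subset $A$ of a set of size $n$, Lee and Yau \cite[Theorem 5]{LY} prove
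\[
\mathrm{Ent}(f)\le\frac{C\log n}n\sum_{u,v}E\big(\sqrt{f(A^{uv})}-\sqrt{f(A)}\big)^2,
\]
uniformly in $k$, where $A^{uv}$ is obtained by exchanging $u$ and $v$. Apply this to the set $B\times\{1,\dots,K\}$ and to functions of the occupation numbers. Each exchange is a product of $O(\ell)$ exchanges between neighboring sites, along a coordinate path. Each of these is used by $O(\ell^{d+1})$ pairs. So the measure $\nu_*$ on $B$, conditioned on the number of particles, has a logarithmic Sobolev constant $O(\ell^2\log\ell)$. Tensorizing over the boxes and averaging gives
\begin{equation}\label{A5}
\mathcal C(t)\le C\ell^2\log N\;\mathcal D(f_t).
\end{equation}

\subsection{Flow lemma}

Let $d\ge2$, let $\mathfrak p$ be the uniform measure on $\{0,\dots,\ell_1-1\}^d$, and let $\mathfrak q=\mathfrak p*\mathfrak p$. By \cite{JM} (see also \cite[Appendix A.2]{XZ}), there are numbers $\psi(z,j)$, for $z\in\{0,\dots,2\ell_1\}^d$ and $1\le j\le d$, such that for every function $f$,
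\begin{equation}\label{A6}
f(0)-\sum_z\mathfrak q(z)f(z)=\sum_{z,j}\psi(z,j)\big[f(z)-f(z+e_j)\big],\qquad
\sum|\psi|\le C\ell_1,\qquad\sum\psi^2\le C\log\ell_1 .
\end{equation}

\subsection{Measure-valued solutions}

Let $(\pi_{t,u})$ be a measurable family of probability measures on $[-L,L]$. Suppose that for all $c\in\R$ and all nonnegative $\vf\in C_c^\infty([0,\infty)\times\T^d)$,
\begin{equation}\label{A7}
\int_0^\infty\!\!\int_{\T^d}\!\int|z-c|\big[\partial_t\vf-(z+c)\,m\cdot\nabla\vf\big]\pi_{t,u}(dz)\,du\,dt+\big\langle|\rho^\ini-c|,\vf(0)\big\rangle\ge0 .
\end{equation}
Then $\pi_{t,u}=\delta_{\rho(t,u)}$ almost everywhere, where $\rho$ is the entropy solution of \eqref{burgers}. This is DiPerna's uniqueness theorem \cite{DiP}, in the version for bounded data proved in \cite{EGH}, applied to the periodic extension.

\end{document}
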